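\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\hO}{\widehat{O}}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\sed}{\mathsf{self}\text{-}\mathsf{ed}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cross}{\operatorname{cr}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathinner{.\,.}}

\title{Bounded Edit Distance with Integer Weights:\\
Sublinear Dependence on the Largest Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{weighted edit distance} of two strings is the least total cost of
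character insertions, deletions, and substitutions that turn one into the other.
For strings of length at most $n$ at distance $k$, with integer costs at most
$W$, Gorbachev and Kociumaka [STOC'25] compute it in
$\tO(n+\min\{W,\sqrt k\}\cdot k^2)$ time.

We show that the dependence on $W$ need not be linear. We give a deterministic
algorithm that finds the distance and an optimal alignment in time
\[
O(n)+\bigl(k\sqrt{nW}+k^2W^{2/3}\bigr)\cdot 2^{O(\sqrt{\log n})}.
\]
It needs neither symmetry nor the triangle inequality. For $n=k^2$ and
$W=\sqrt k$, the running time drops from $k^{5/2+o(1)}$ to $k^{7/3+o(1)}$.

The main tool is a structural result on $(\min,+)$ products of Monge matrices.
The entries used by nearly shortest paths are captured by a few Monge minorants
whose cores have few crossings on average. The crossing lemma then shows that
these cores are small.
\end{abstract}

\section{Introduction}

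The \emph{edit distance} $\ed(X,Y)$ counts the fewest character insertions,
deletions, and substitutions that turn a string $X$ into a string $Y$. Dynamic
programming finds it in quadratic time~\cite{WF74}, and the exponent is optimal
under the Orthogonal Vectors Hypothesis~\cite{BI18}. Similar strings are easier
to compare: for length at most $n$ and distance $k$, the algorithm of Landau and
Vishkin~\cite{LV88} takes $O(n+k^2)$ time.

\paragraph*{Weighted Edit Distance}
Let $\overline\Sigma=\Sigma\cup\{\varepsilon\}$. A \emph{weight function} $w$ on
$\overline\Sigma^2$ charges $w(a,\varepsilon)$ for deleting $a$,
$w(\varepsilon,b)$ for inserting $b$, and $w(a,b)$ for replacing $a$ with $b$. We
require $w(a,a)=0$, and $w(a,b)\ge1$ for $a\ne b$. The weighted edit distance
$k=\ed^w(X,Y)$ is the least cost of an alignment of $X$ onto~$Y$.

The classical $O(nk)$ bound~\cite{Ukk85} was followed by
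$O(n+k^5)$~\cite{DGHKS23} and $\tO(n+\sqrt{nk^3})$~\cite{CKW23}, where $\tO$
hides factors polylogarithmic in $n$. For integer weights at most $W$, Gorbachev
and Kociumaka~\cite{GK25} obtained the bounds $O(n+Wk^2\log^2n)$ and
$O(n+k^{2.5}\log^3n)$. Gorbachev~\cite{Gor26} has since removed one logarithmic
factor from the second.

The factor $W$ has a simple source. The algorithm of~\cite{GK25} multiplies
$\tO(k)$ distance matrices, and each can take about $kW$ words to describe. The
authors ask about the dependence on $W$ and regard the linear one as natural. We
show that it can be improved by a polynomial factor.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $X,Y\in\Sigma^{\le n}$ and
constant-time oracle access to a weight function
$w:\overline\Sigma^2\to[0\dd W]$, computes $k=\ed^w(X,Y)$ and an optimal
alignment in time
\[
O(n)+\bigl(k\sqrt{nW}+k^2W^{2/3}\bigr)\cdot2^{O(\sqrt{\log n})}.
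\]
\end{theorem}

For $n\le k^2W^{1/3}$, the bound is $k^{2+o(1)}W^{2/3+o(1)}$. The term
$k\sqrt{nW}$ is the geometric mean of $n$ and $Wk^2$. Hence, for
$W=n^{\Omega(1)}$, Theorem~\ref{thm:main} improves on $n+Wk^2$ by a polynomial
factor whenever that bound is polynomially larger than $n$. It beats all the
bounds above simultaneously if $1\ll W\ll k^{3/4}$ and
$kW^{4/3}\ll n\ll\min\{k^2W,k^3/W\}$, where $\ll$ denotes a gap of
$k^{\Omega(1)}$.

\subparagraph*{Related Results}
Wang~\cite{Wan26} achieves $O(n+k^2)$ time if the integer weights form a metric.
For general weights, Gorbachev~\cite{Gor26} gives a $(1+\epsilon)$-approximation
in $\tO(n+k^2/\sqrt\epsilon)$ time. Theorem~\ref{thm:main} is exact and makes no
metric assumption. Dynamic versions of the problem are studied
in~\cite{CKM20,GK25,BGK25}. The lower bounds of~\cite{CKW23} use fractional
weights and rest on the APSP Hypothesis, which was recently refuted~\cite{AV26}.

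\paragraph*{Open Questions}
We do not prove that the exponent $2/3$ is optimal, and we do not improve on
$\tO(n+k^{2.5})$ for $W\ge k^{3/4}$. It would also be desirable to remove the
term $k\sqrt{nW}$, which comes from long repetitions with period well below $k$,
and to make the subpolynomial factor polylogarithmic.

\section{Technical Overview}

By a reduction from~\cite{CKW23,GK25}, we may assume that $X$ has self-edit
distance at most $k$. Then $X$ and $Y$ are concatenations of \emph{rounds}:
successive versions of one string of length $O(k)$ that undergoes $O(k)$ edits in
total. Here we discuss the main case, in which the rounds have length $\Theta(k)$.

We recurse on \emph{windows} of consecutive rounds, as in offline dynamic
algorithms~\cite{Epp94}. In a window with $\tau$ edits, the rounds split into
$O(\tau)$ unchanged segments. A pair of segments defines a box in the alignment
graph, and the distances across the box form a Monge matrix. We view its core as
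a multiset of points in the plane. On each level of the recursion, the matrices
have $\tO(k^2)$ rows in total and up to $O(W)$ points per row. We replace them by
upper bounds with about $W^{2/3}$ distinct points per row that remain exact along
an optimal alignment.

\subparagraph*{Technical Contribution 1: Minorants with Few Crossings}
Suppose that the interesting entries of a product $M_1\otimes\dots\otimes
M_\lambda$ are those where it equals a Monge lower bound $L$. We follow the points
of $L$ through the factors as \emph{strands}, in the spirit of Tiskin's seaweed
braids~\cite{Tis08}. Two strands swap at most once, and only if their points in
$L$ \emph{cross}, meaning that one is northeast of the other. The factors
therefore share a single budget of crossings. Lemma~\ref{lem:refine} turns this
into four lower bounds for each factor, which together are exact on all entries
used by nearly shortest paths. It loses only a constant factor in the budget,
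however large $\lambda$ is, so we can apply it recursively.

\subparagraph*{Technical Contribution 2: One Period Represents a Window}
We must preserve the entries used in \emph{any} round of a window, and a union
over the rounds would be too large. However, an edit changes distances by at most
$W$. Thus, an optimal alignment shifted by several rounds is still optimal up to
$O(W)$ per box, and some shift moves any given round onto a period of our choice.
It suffices to preserve the nearly shortest paths in that period, and we choose
one with few crossings. Since errors of $\tO(W)$ per box are tolerated anyway, the
choice can be made using matrices rounded to multiples of $W$, which are cheap to
multiply.

A matrix with $m$ rows has $O(mW)$ points, and the tolerance costs about $W$
crossings per point. By the crossing lemma, $mW^2$ crossings allow only about
$(m^2\cdot mW^2)^{1/3}=mW^{2/3}$ distinct points.

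\section{Preliminaries}

We use the word RAM with an integer alphabet. The notation $\hO$ hides factors
$2^{O(\sqrt{\log n})}$. We write $a^+=\max\{a,0\}$ and $a^-=\max\{-a,0\}$.

\paragraph*{Alignments}
The \emph{alignment graph} has the vertex set $[0\dd|X|]\times[0\dd|Y|]$, with
$(0,0)$ at the top left. Its edges lead from $(x,y)$ to $(x+1,y)$, $(x,y+1)$, and
$(x+1,y+1)$, at costs $w(X[x],\varepsilon)$, $w(\varepsilon,Y[y])$, and
$w(X[x],Y[y])$, respectively. An \emph{alignment} is a path from $(0,0)$ to
$(|X|,|Y|)$, represented by its edits. If it costs at most $k\ge1$, its vertices
satisfy $|x-y|\le k$. Dynamic programming in this band takes $O(k)$ time per
column~\cite{Ukk85}.

The \emph{augmented} graph has, in addition, a reverse edge of cost $W+1$ for each
edge. We write $\dist$ for its distances. Its shortest paths are monotone in both
coordinates~\cite[Lemma~5.2]{GK25}, so subpaths of optimal alignments remain
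shortest paths.

The \emph{self-edit distance} $\sed(X)$ is the least unweighted cost of an
alignment of $X$ onto itself that uses no edge $(x,x)\to(x+1,x+1)$. If $\sed(X)$
and $\ed(X,Y)$ are at most $k$, alignments attaining them can be found in
$\tO(n+k^2)$ time~\cite{CKW23,LV88}.

\begin{fact}[{\cite[Section~7.2]{GK25}}]\label{fct:reduce}
The value $k=\ed^w(X,Y)$ and an optimal alignment can be computed in $\tO(n+k^2)$
time plus calls of the following form. A call asks for an optimal alignment of
fragments $X',Y'$ under a weight function $w'$ with values in $[0\dd W]$, and it
supplies an integer $k'\ge\max\{1,\sed(X'),\ed^{w'}(X',Y')\}$. The calls form
$\tO(1)$ groups. In each group, the fragments $X'$ are disjoint and the values $k'$
sum to $O(k)$.
\end{fact}

A group consists of the calls at one recursion depth of the procedure
\textsf{ImproveAlignment} of~\cite{GK25}, for one scale of the weights.

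\paragraph*{Monge Matrix Toolbox}
All matrices have integer entries. The \emph{density} of $M$ is
\[
M^\square(u,v)=M(u,v+1)+M(u+1,v)-M(u,v)-M(u+1,v+1),
\]
and $M$ is \emph{Monge} if $M^\square\ge0$. The nonzero densities form the
\emph{core}, of size $\delta(M)$. We store $M$ by its first row, first column, and
core. For matrices, \emph{near-linear time} refers to this representation. A matrix
is \emph{$\Delta$-bounded} if adjacent entries differ by at most $\Delta$. The
$(\min,+)$ product is denoted by $\otimes$.

\begin{fact}[{\cite{Rus12,GGK24}; see \cite[Section~4]{GK25}}]\label{fct:monge}
The product $A\otimes B$ of Monge matrices is Monge, has core size at most
$2(\delta(A)+\delta(B))$, and can be computed in near-linear time. If $A$ and $B$
are $\Delta$-bounded, so is $A\otimes B$. After near-linear preprocessing, any entry
of a Monge matrix can be read in $\tO(1)$ time.
\end{fact}

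With such access, the row or column minima of an $a\times b$ Monge matrix can be
found in $\tO(a+b)$ time by the SMAWK algorithm~\cite{SMAWK87}.

The distances in an augmented alignment graph from its left and top sides to its
bottom and right sides form a $(W+1)$-bounded Monge matrix, the \emph{boundary
matrix} of the two strings.

\begin{fact}[{\cite[Section~5.2]{GK25}}]\label{fct:ds}
The boundary matrix of two nonempty strings of length $O(m)$ can be maintained by
a fully persistent data structure built in $\tO(Wm^2)$ time. An update takes
$\tO(Wm)$ time. In either string, it can edit a character, remove a fragment, or
insert a prefix of $U^\infty$ for a fragment $U$ of that string, provided that the
lengths remain $O(m)$.
\end{fact}

\section{Monge Minorants with Few Crossings}

The \emph{points} of a Monge matrix $M$ form a multiset with $M^\square(u,v)$
copies of $(u+\frac12,v+\frac12)$. Their number is the \emph{mass} $\mu(M)$. By
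telescoping, a $\Delta$-bounded matrix with $m$ rows has mass $O(m\Delta)$.
\emph{Northeast} means a strictly smaller row and a strictly larger column. Let
$\NE_M(u,v)$ and $\SW_M(u,v)$ count the points northeast and southwest of $(u,v)$.
Both matrices have density $M^\square$. Hence each differs from $M$ by a function
of the row plus a function of the column.

\begin{definition}
Two points \emph{cross} if one is northeast of the other. We write $\cross(M)$ for
the number of crossing pairs of points of $M$. A \emph{minorant} of $M$ is a Monge
matrix $L$ with $L\le M$ and $L^\square\le M^\square$. It \emph{touches} the entries
where $L=M$.
\end{definition}

We need the two-layer case of the crossing lemma~\cite{ACNS82,Lei83}. We include
the standard proof.

\begin{lemma}\label{lem:cross}
A Monge matrix $L$ with at most $m$ rows and columns satisfies
$\delta(L)=O(m+m^{2/3}\cross(L)^{1/3})$.
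\end{lemma}
\begin{proof}
Keep one copy of each point, and assume $\delta=\delta(L)>4m$. Distinct
noncrossing points in $a$ rows and $b$ columns number at most $a+b$. Thus, any $g$
distinct points there have at least $g-a-b$ crossings. Retain each row and column
independently with probability $\pi=4m/\delta$. Taking expectations gives
$\pi^4\cross(L)\ge\pi^2\delta-2\pi m$, that is, $\cross(L)\ge\delta^3/(32m^2)$.
\end{proof}

\subsection{From a Product to Its Factors}

\begin{lemma}\label{lem:refine}
Let $M_1,\dots,M_\lambda$ and $L\le M_1\otimes\dots\otimes M_\lambda$ be Monge
matrices, and let $\sigma\ge1$ be an integer. Each $M_i$ has minorants
$L_{i,1},\dots,L_{i,4}$ such that the following hold.
\begin{enumerate}
\item[(a)] If $\sum_iM_i(v_{i-1},v_i)\le L(v_0,v_\lambda)+\sigma$, then, for every
$i$, some $L_{i,j}$ touches $(v_{i-1},v_i)$.
\item[(b)] $\sum_{i,j}\cross(L_{i,j})=O\bigl(\cross(L)+\sigma\sum_i\mu(M_i)\bigr)$,
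with an absolute constant.
\end{enumerate}
The minorants of $M_i$ can be computed in near-linear time from $L$, $M_i$, and (if
$i>1$) $M_1\otimes\dots\otimes M_{i-1}$.
\end{lemma}

\begin{proof}
Let the columns of $L$ be $0,\dots,z$. Define the Monge matrices
\[
\Phi_0(s,u)=-L(u,z-s),\qquad \Phi_i=\Phi_{i-1}\otimes M_i.
\]
For each $s\in[0\dd z]$, the entries of $M_i$ have nonnegative \emph{reduced costs}
\[
\rho_s(u,v)=\Phi_{i-1}(s,u)+M_i(u,v)-\Phi_i(s,v);
\]
the index $i$ will be clear from context. Call an entry \emph{good} if
$\min_s\rho_s(u,v)\le\sigma$. Take a sequence as in (a) and $s=z-v_\lambda$. The
assumption on $L$ gives $\Phi_\lambda(s,v_\lambda)\ge0$, so the reduced costs along
the sequence sum to at most $\sigma$. It therefore suffices to touch all good
entries.

Call a sequence a \emph{valley} if it is first nonincreasing and then
nondecreasing. We have
\begin{equation}\label{eq:valley}
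\rho_s(u,v)=\max_{u'}\bigl(\Phi_{i-1}(s,u)-\Phi_{i-1}(s,u')+M_i(u,v)-M_i(u',v)\bigr).
\end{equation}
By the Monge property, the terms with $u'\ge u$ are nondecreasing in $s$ and in $v$,
and those with $u'\le u$ are nonincreasing in both. Hence $\rho_s(u,v)$ is a valley
as a function of $s$, and also as a function of~$v$.

\subparagraph*{Strands.}
Let $g_i(s,v)=\Phi_i(s,v)-\Phi_i(s+1,v)$, which is nondecreasing in $v$. A $(\min,+)$
product preserves upper and lower bounds on the difference of two rows, so
$g_i(s,v)$ lies between $\min_ug_0(s,u)$ and $\max_ug_0(s,u)$. A \emph{strand} is a
pair of integers $(s,\ell)$ with $0\le s<z$ and
$\min_ug_0(s,u)<\ell\le\max_ug_0(s,u)$. Its \emph{position at stage $i$} is the
least $v$ with $g_i(s,v)\ge\ell$, or $\infty$ if there is none. Let $S_i(v)$ be the
set of strands with position at most $v$ at stage $i$. Note that
\begin{equation}\label{eq:step}
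\rho_s(u,v)-\rho_{s+1}(u,v)=g_{i-1}(s,u)-g_i(s,v).
\end{equation}
Summing separately over the two sides of the valley gives
\begin{equation}\label{eq:ends}
\begin{aligned}
\rho_0(u,v)&=\min\nolimits_s\rho_s(u,v)+|S_{i-1}(u)\setminus S_i(v)|,\\
\rho_z(u,v)&=\min\nolimits_s\rho_s(u,v)+|S_i(v)\setminus S_{i-1}(u)|.
\end{aligned}
\end{equation}

Two strands \emph{swap in $M_i$} if their positions at stages $i-1$ and $i$ are in
strictly opposite orders. Let $c_i$ be the number of such pairs. We claim that
\begin{equation}\label{eq:budget}
\textstyle\sum_ic_i\le\cross(L).
\end{equation}
Strands with the same $s$ never swap. Call strands $(s,\ell)$ and $(s',\ell')$ with
$s<s'$ \emph{open} at a stage if the first has the strictly smaller position.
Suppose they are open at stage $i\ge1$. Then some $v$ has $g_i(s,v)\ge\ell$ and
$g_i(s',v)<\ell'$. Choose $u$ with $\rho_{s'}(u,v)=0$. This valley has a minimum at
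$s'$, so \eqref{eq:step} gives $g_{i-1}(s,u)\ge\ell$ and $g_{i-1}(s',u)<\ell'$.
Thus the pair is open at stage $i-1$ as well. Consequently, a pair swaps at most
once, and only if it is open at stage $0$. Finally, map a strand $(s,\ell)$ with
position $u$ at stage $0$ to a copy of $(u-\frac12,z-s-\frac12)$. This is a
bijection onto the points of $L$, and it maps open pairs to crossing pairs. This
proves~\eqref{eq:budget}.

\subparagraph*{A bound for each column.}
From now on, fix $i$. Sort the strands in two ways. The first order compares
positions at stage $i-1$ and then at stage $i$. The second compares them at stage
$i$ and then at stage $i-1$. Both break remaining ties by $(s,\ell)$. The two orders
disagree exactly on the swapping pairs.

Let $h(t)$ count the strands that are among the first $t$ in the first order but not
in the second. The function $h$ vanishes at both ends of its range, and
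$|h(t+1)-h(t)|\le1$. A strand whose rank grows by $j$ contributes $j$ to
$\sum_th(t)$ and is overtaken by at least $j$ strands. Hence, as in the
Diaconis--Graham inequality~\cite{DG77},
\begin{equation}\label{eq:foot}
\textstyle\sum_th(t)\le c_i.
\end{equation}
Put $t_v=|S_i(v)|$. The sets $S_{i-1}(u)$ and $S_i(v)$ are prefixes of the first and
the second order, respectively. If $|S_{i-1}(u)|\le t_v$, then
$|S_{i-1}(u)\setminus S_i(v)|\le h(t_v)$. Otherwise,
$|S_i(v)\setminus S_{i-1}(u)|\le h(t_v)$. By~\eqref{eq:ends}, every good entry
satisfies
\begin{equation}\label{eq:cap}
\min\{\rho_0(u,v),\rho_z(u,v)\}\le\sigma+h(t_v).
\end{equation}

\subparagraph*{The four minorants.}
This step extends the splitting and capping of Monge matrices
in~\cite[Appendix~A.1]{GK25}. Consider the slopes
\[
a(u,v)=\rho_0(u,v+1)-\rho_0(u,v),\qquad b(u,v)=\rho_z(u,v+1)-\rho_z(u,v).
\]
By~\eqref{eq:ends}, $b(u,v)-a(u,v)=t_{v+1}-t_v\ge0$. Since $\Phi_i$ is Monge, the
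slope of every $\rho_s$ lies between $a$ and $b$. Define nonnegative matrices
\begin{align*}
F_1(u,v)&=\sum_{v'\ge v}b^-(u,v'),&
F_2(u,v)&=\sum_{v'\ge v}(a^--b^-)(u,v'),\\
F_3(u,v)&=\sum_{v'<v}(b^+-a^+)(u,v'),&
F_4(u,v)&=\sum_{v'<v}a^+(u,v').
\end{align*}
Between columns $v$ and $v+1$, the slope of each $F_j$ is $a$ or $b$ clamped to an
interval that depends only on $j$ and $v$. Both $a$ and $b$ drop by
$M_i^\square(u,v)$ from row $u$ to row $u+1$. Hence
$0\le F_j^\square\le M_i^\square$. For $j\in\{2,3\}$, the interval has length
$t_{v+1}-t_v$, so $F_j$ has at most $t_{v+1}-t_v$ points between these two columns.
By~\eqref{eq:valley}, the slopes $a,b$ are nonnegative in the first row and
nonpositive in the last. It follows that $F_j=\NE_{F_j}$ for $j\le2$ and
$F_j=\SW_{F_j}$ for $j\ge3$. We say that an entry of $F_j$ \emph{counts} the points
in the corresponding quadrant.

Since the rows of $\rho_0$ and $\rho_z$ are valleys,
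\[
\rho_0(u,v)=\min_{v'}\rho_0(u,v')+(F_1+F_2+F_4)(u,v),\quad
\rho_z(u,v)=\min_{v'}\rho_z(u,v')+(F_1+F_3+F_4)(u,v).
\]
Thus, the matrices $U_2=U_4=M_i-F_1-F_2-F_4$ and $U_1=U_3=M_i-F_1-F_3-F_4$ have
density zero, and $U_j+F_j\le M_i$ for all $j$.

Call $(u,v)$ \emph{$j$-light} if $F_j(u,v)\le\sigma$ (for $j\in\{1,4\}$) or
$F_j(u,v)\le\sigma+h(t_v)$ (for $j\in\{2,3\}$). Every good entry is $j$-light for
some $j$ with $U_j+F_j=M_i$ at that entry. Indeed, let $\rho_s(u,v)\le\sigma$.
\begin{itemize}
\item If $F_1(u,v)>0$, the valley $\rho_z(u,\cdot)$ still descends after $v$, so
$F_3(u,v)=F_4(u,v)=0$. The slopes of $\rho_s$ are at most $b$, so
$F_1(u,v)\le\rho_s(u,v)\le\sigma$. Take $j=1$.
\item If $F_4(u,v)>0$, take $j=4$ by the symmetric argument.
\item Otherwise, $U_2+F_2=U_3+F_3=M_i$ at $(u,v)$. By~\eqref{eq:cap}, the entry is
$2$-light or $3$-light.
\end{itemize}
Keep the points of $F_j$ that are counted by some $j$-light entry. Let $F'_j$ be the
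quadrant count of the kept points, and set $L_{i,j}=U_j+F'_j$. This is a minorant of
$M_i$, and $F'_j=F_j$ on all $j$-light entries. This proves (a).

\subparagraph*{Counting crossings.}
By symmetry, consider $j\in\{1,2\}$. Assign each kept point to one $j$-light entry
that counts it. That entry also counts all points northeast of the point. For $j=1$,
we get $\cross(L_{i,1})\le\sigma\mu(M_i)$.

For $j=2$, a point assigned to $(u,v)$ has at most $\sigma+h(t_v)$ points to its
northeast. The points with $h(t_v)<\sigma$ thus contribute at most $2\sigma\mu(M_i)$
crossings. Group the other points by the power of two $\beta$ with
$\beta\le h(t_v)<2\beta$. The entries assigned to this group count at most $4\beta$
points each.

Let $H_\beta=\{t:h(t)\ge\beta/2\}$. Fix a maximal interval $I$ of $H_\beta$, and
suppose that some assigned entries of the group have $t_v\in I$. Then
$|I|\ge\beta/2$, because $h$ changes by at most one per step. Let $v_1$ and $v_2$ be
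the first and the last column of these entries. At most $t_{v_2}-t_{v_1}\le|I|$
points lie between $v_1$ and $v_2$. All points that these entries count beyond $v_2$
are counted by the one with the largest row, so there are at most $4\beta\le8|I|$ of
them. Hence the group has at most $9|H_\beta|$ points. By~\eqref{eq:foot}, all groups
together contribute at most
\[
\sum_\beta36\beta|H_\beta|=O\Bigl(\sum_th(t)\Bigr)=O(c_i)
\]
crossings. Now (b) follows from~\eqref{eq:budget}.

\subparagraph*{Running time.}
Compute $\Phi_{i-1}$ and $\Phi_i$ by Fact~\ref{fct:monge}. For fixed $s$, the
position of $(s,\ell)$ at either stage is a step function of $\ell$, given by one row
of the core. Merging the two step functions splits the strands into near-linearly
many bundles, each contiguous in both orders. Each bundle adds to $h$ a piecewise
linear function with $O(1)$ pieces, so one sweep finds all $h(t_v)$. Scanning the
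core of $M_i$ column by column gives the matrices $F_j$, and hence $U_j$. In each
column, the $j$-light entries form a prefix or a suffix, found by binary search.
Prefix maxima or suffix minima of these boundaries identify the kept points.
\end{proof}

\subsection{Trimming and Rounding}

Minorants may underestimate distances. The next lemma converts them to an upper
bound.

\begin{lemma}\label{lem:trim}
Let $T$ be a Monge matrix with at most $m$ rows and columns, and let $\cL$ be a
family of at most $J\ge1$ minorants of contiguous submatrices of $T$. In
$\tO(J^2(m+\delta(T)))$ time, one can compute a Monge matrix $T'\ge T$ that equals
$T$ on the border and on all touched entries, with
\[
\delta(T')=\tO\Bigl(Jm+\sum_{L\in\cL}m^{2/3}\cross(L)^{1/3}\Bigr).
\]
If $T$ is $\Delta$-bounded, so is $T'$.
\end{lemma}
\begin{proof}
Call a point of $T$ \emph{loose} if no $L\in\cL$ has a point at its location. Build a
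quadtree over the matrix. Split a square if its side exceeds one and it contains both
a loose point and a touched entry, possibly on its boundary. Touched entries are
detected by SMAWK on the nonnegative Monge matrices $T-L$.

Suppose that three split squares of one size lie on one antidiagonal, and the two
outer ones contain entries touched by the same $L$. These entries are the northeast
and southwest corners of a rectangle containing the middle square. Since $T-L$
vanishes at both and is nonnegative at the other two corners, it has no points in
the rectangle. This contradicts the loose point in the middle square. Hence each
antidiagonal has at most $2J$ split squares, and the sides of all squares in the tree
sum to $\tO(Jm)$.

In each leaf, rearrange the loose points, preserving their number in every row and
column: match the rows in increasing order with the columns in decreasing order. A
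leaf of side $s$ then has $O(s)$ distinct loose points. This arrangement maximizes
every northeast count, and it changes only the counts of entries strictly inside the
leaf. Let $T'$ be $T-\NE_T$ plus the new northeast counts. Then $T'\ge T$, with
equality on the border and on the touched entries. Lemma~\ref{lem:cross} bounds the
number of locations that are not loose. Finally, the differences between adjacent
entries of a Monge matrix attain their extremes on the border.
\end{proof}

\begin{lemma}\label{lem:round}
Given a $(W+1)$-bounded Monge matrix $T$ with at most $m\ge2$ rows and columns, one
can compute in near-linear time a Monge matrix whose entries are multiples of $W$ and
differ from those of $T$ by $O(W\log^2m)$.
\end{lemma}
\begin{proof}
Round the row and column terms of $T-\NE_T$ separately. To approximate $\NE_T$, build
a balanced binary tree over the columns of points. For a node $\nu$, let $N_\nu(u)$
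count its points above row $u$. List its points by row, and let $\phi_\nu(s)$ count
those among the first $s$ that belong to the left child. Define
\[
n_{\rm root}=\lfloor N_{\rm root}/W\rfloor,\qquad
n_{{\rm left}(\nu)}=\lfloor\phi_\nu(Wn_\nu)/W\rfloor,\qquad
n_{{\rm right}(\nu)}=n_\nu-n_{{\rm left}(\nu)}.
\]
Both $\phi_\nu(s)$ and $s-\phi_\nu(s)$ have increments in $\{0,1\}$. Hence all
$n_\nu$ are nondecreasing, and the error $|Wn_\nu-N_\nu|$ grows by at most $W$ per
level. For each unit increment of $n_\nu$ at a leaf $\nu$, place $W$ points at that
row and column. A northeast count is a sum over $O(\log m)$ nodes, so its error is
$O(W\log^2m)$. Each level has $O(m)$ increments, which are distributed to the next
level by a scan of the core.
\end{proof}

\section{Decomposing the Alignment Graph}\label{sec:decomp}

Until the proof of Theorem~\ref{thm:main}, we assume that an integer $k\ge1$ with
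$\sed(X)\le k$ and $\ed^w(X,Y)\le k$ is given. If $|X|<k$, dynamic programming takes
$O(k^2)$ time, so let $k\le|X|\le n$. We cap the weights so that $W\le k+1$. We fix an
integer parameter $1\le q\le W^{1/3}$ and set $d_0=\lceil k/q\rceil$. For the
analysis, we also fix an optimal alignment $\cO$.

\subsection{Rounds and Phases}

\begin{lemma}\label{lem:rounds}
In $\tO(n+k^2)$ time, one can write $X=X_0X_1\cdots$ and $Y=Y_0Y_1\cdots$ so that
$1\le|X_t|\le k$ and the starting positions of $X_t$ and $Y_t$ differ by at most $k$.
One also obtains $O(k)$ insertions and deletions that take a string through the
versions $X_0,Y_0,X_1,Y_1,\dots$.
\end{lemma}
\begin{proof}
Take an alignment attaining $\sed(X)$, and reflect parts of it so that $y\ge x$ at
all its vertices. Let $x_0=0$, and let $(x_t,x_{t+1})$ be its last vertex in column
$x_t$. If $x_t<|X|$, then $x_t<x_{t+1}\le x_t+k$, as the alignment has no edge on the
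main diagonal. Put $X_t=X[x_t\dd x_{t+1})$. The alignment maps each $X_t$ but the last
onto $X_{t+1}$, so $\sum_t\ed(X_t,X_{t+1})\le k$. Cut $Y$ correspondingly along an
optimal unweighted alignment of $X$ onto $Y$. Then $\sum_t\ed(X_t,Y_t)\le k$. Pass
from $Y_t$ to $X_{t+1}$ through $X_t$, and replace each substitution by a deletion and
an insertion.
\end{proof}

We call $(X_t,Y_t)$ \emph{round} $t$; its \emph{length} is $|X_t|$. The operations
leading from $X_t$ to $Y_t$ and on to $X_{t+1}$ are its \emph{events}. Each character
of $X_0$ and each inserted character is a separate \emph{token}. By keeping deleted
tokens in a list, we obtain one linear order of the tokens that agrees with all
versions.

Set aside the rounds with more than $d_0$ events. Greedily group the others into
\emph{phases}: intervals of rounds with at most $d_0$ events in total. There are
$O(q)$ phases and $O(q)$ rounds set aside. Suppose that $d$ tokens occur in the rounds
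of a phase. Each $X_t$ and $Y_t$ of the phase lacks at most $d_0$ of them, so
$d\le2k$. The phase is \emph{long} if $d\ge2d_0$, and \emph{short} otherwise.

\subsection{Boxes and Tables}

We will sometimes pad the strings with \emph{blanks}, which have the weights of
$\varepsilon$. Removing the blanks maps each vertex of the padded graph to its
\emph{image} in the original graph. For padded vertices, $\dist$ means the distance
between their images. We lift $\cO$ to the padded graph by crossing blank columns and
rows, at no cost, as early as possible.

A \emph{box} is a rectangle of vertices, and its \emph{size} is its width plus its
height. It is \emph{flat} if its width or height is zero. Its \emph{inputs} form the
left and top sides, and its \emph{outputs} form the bottom and right sides. We index
both by the \emph{diagonal} $x-y$. The \emph{piece} of $\cO$ in the box
$[x\dd x']\times[y\dd y']$ consists of its edges that start in
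$[x\dd x')\times[y\dd y')$. A nonempty piece leads from an input to an output.

\begin{definition}
A \emph{table} is a square Monge matrix whose first and last diagonal entries are
zero. A table $T$ \emph{fits} a box if $T(u,v)\ge\dist(u,v)$ for all inputs $u$ and
outputs $v$, with equality for the endpoints of the piece of $\cO$, if that piece is
nonempty.
\end{definition}

The \emph{exact table} of a box is the boundary matrix of its two fragments. It fits
the box and is $(W+1)$-bounded. For a box of size $m$, it can be computed in
$\tO(m^2)$ time~\cite{Kle05}.

\begin{lemma}\label{lem:thin}
If a box of size $m$ has width or height at most one, its exact table has core size
$O(m)$ and can be computed in $\tO(m)$ time. Replacing one character with a blank
changes its entries by at most~$W$.
\end{lemma}
\begin{proof}
For a flat box, the table holds the distances along a path, and its density is
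diagonal. Now consider width one; height one is symmetric. A reverse edge costs more
than any diagonal edge saves, so monotone paths suffice. They cross each row and column
at most once, which proves the last claim. Apart from one row and one column, the table
holds distances from the left side to the right side. Such a distance is the deletion
cost plus the vertical distance, minus the largest positive saving of a diagonal edge
in between. A matrix of range maxima has $O(m)$ nonzero densities, which can be read
off the Cartesian tree.
\end{proof}

If the last index of a table $T_1$ and the first index of a table $T_2$ both equal $c$,
let
\[
(T_1\oplus T_2)(u,v)=T_1(\min\{u,c\},\min\{v,c\})+T_2(\max\{u,c\},\max\{v,c\}).
\]
This is a table with diagonal blocks $T_1$ and $T_2$. Its core is the union of theirs,
and it is $\Delta$-bounded if both are. It describes two boxes that share a corner,
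with the paths from one to the other routed through that corner. Thus, if $T_1$ and
$T_2$ dominate $\dist$, so does $T_1\oplus T_2$.

\begin{lemma}\label{lem:merge}
Let two boxes share a side and form a box of size $m$. From $(W+1)$-bounded tables
$T_1,T_2$ that fit them, one can compute in near-linear time a $(W+1)$-bounded table
that fits their union and has core size $O(m+\delta(T_1)+\delta(T_2))$.
\end{lemma}
\begin{proof}
Suppose that the first box is to the left of the second; the other case is symmetric.
Let $E_1$ and $E_2$ be the exact tables of the bottom side of the first box and of the
top side of the second. Take $(T_1\oplus E_2)\otimes(E_1\oplus T_2)$. It dominates
$\dist$ by the triangle inequality, and the piece of $\cO$ in the union is the
concatenation of its pieces in the two boxes. Fact~\ref{fct:monge} gives the remaining
claims.
\end{proof}

The algorithm sweeps the graph from left to right. At column $x$, it stores upper
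bounds on $\dist((0,0),(x,y))$ for $|x-y|\le k$. The invariant is that the bound is
exact at the first vertex of $\cO$ in that column. To \emph{cross} a fragment of $X$
means to advance this vector from the start of the fragment to its end.

Suppose that a grid of boxes spans the fragment, their pieces cover the corresponding
part of $\cO$, and we have preprocessed tables that fit them. Then we can cross the
fragment in time near-linear in the \emph{total size} of the boxes. We process the boxes
row by row, computing $f'(v)=\min_u(f(u)+T(u,v))$ with SMAWK. Missing initial values are
set to a sufficiently large number. The zero corner entries ensure that no value on a
shared corner increases, so the invariant passes from each piece to the next. In a padded
graph, we first copy the values from the images and finally take minima over preimages.

\section{Static Algorithm}

\subsection{The Case of Short Phases}

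In a short phase, many boxes within the band are identical, and we can afford their
exact tables.

\begin{lemma}\label{lem:short}
The rounds of a short phase of total length $n'$, except for some of total length
$O(k)$, can be crossed in $\tO(n'q+k^2W/q^2)$ time.
\end{lemma}
\begin{proof}
Greedily group the rounds into \emph{chunks} of length in $[k\dd2k)$, leaving out a
shorter remainder. We parse the strings $X_t$ and $Y_t$ of a chunk with $e$ events into
phrases by repeating the following step.
\begin{itemize}
\item If the next $q$ rounds of the chunk exist and have no events, take the maximal run
of $g\ge q$ such rounds. All their strings equal some $U$. Parse $U^g$ into $O(q)$ copies
of $U^{\lfloor g/q\rfloor}$ and $U$.
\item Otherwise, take the next $q$ rounds, or all that remain. Each token affected by
their events is a phrase, and so is each maximal run of the other tokens present in them.
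\end{itemize}
There are $O(e+1)$ steps. They produce a dictionary of $O(e+1)$ phrases with $O(q(e+1))$
occurrences in total. Apart from single affected tokens, each step other than the last
adds phrases whose length is $O(1/q)$ times the length of its rounds. The dictionary
therefore has total length $O(d_0)$.

Leave out the first two and the last two chunks. To cross chunk $c$, use the grid formed
by its phrases in $X$ and the phrases of chunks $c-2,\dots,c+2$ in $Y$. This grid covers
the band $|x-y|\le k$. If the five chunks have $e_c$ events, its boxes have total size
$O(kq(e_c+1))$. Since $\sum_ce_c=O(d_0)$, crossing all chunks takes $\tO(n'q+k^2)$ time
once the tables are known.

To obtain the tables, maintain the structure of Fact~\ref{fct:ds} for two copies of the
current version, with a dummy character that keeps them nonempty. This takes
$\tO(Wd_0^2)$ time for the whole phase. From its state at the start of chunk $c-2$, we
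can turn the two strings into the concatenated dictionaries of the two sides with
$O(e_c+1)$ updates: replay the events, append each phrase when it is available, and
finally remove the working copy. Next, recursively halve both lists of phrases by
removing fragments, until every pair of phrases has its own structure. At depth $j$, the
strings in all structures have total length $O(2^jd_0)$. Thus, the tables for chunk $c$
take $\tO((e_c+1)d_0W)$ time.

If chunks $c-3,\dots,c+2$ exist and have no events, we instead reuse the tables of chunk
$c-1$. The values $e_c+1$ of the remaining chunks sum to $O(d_0)$. All tables thus take
$\tO(Wd_0^2)=\tO(k^2W/q^2)$ time, which also covers the term $k^2$.
\end{proof}

\subsection{The Case of Long Phases}

Fix a long phase with $d$ tokens. Write a blank for each absent token, so that every
$X_t$ and $Y_t$ has length exactly $d$, and measure coordinates from the start of the
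phase. Let $p=\lfloor8k/d\rfloor+1=O(q)$. In this subsection, the \emph{band} consists of
the diagonals $[-8k\dd8k]$.

Each round has at least $d/2$ real characters. Hence, if $t$ is at least $p$ rounds from
the ends of the phase, $\cO$ can meet $X_t\times Y_{t'}$ only for $|t-t'|\le4k/d+1<p$. In
particular, its vertices there satisfy $|x-y|\le4k+2d$ and lie in the band.

\paragraph*{Windows and Types}
A \emph{zone} is a maximal dyadic interval of $R\ge p$ rounds such that all rounds within
distance $5R$ of it belong to the phase. The zones are disjoint, there are $O(\log n)$ of
them, and they cover all but $O(p)$ rounds. Fix a zone with $R$ rounds. Its
\emph{windows at level $r$} are its dyadic subintervals of $r\ge p$ rounds. A token is
\emph{volatile} for such a window if it is affected by an event within $5r$ rounds of the
window.

Each window partitions the list of tokens into \emph{segments}, with every volatile token
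forming its own segment. The zone itself has the cuts around its volatile tokens and a cut
after every $q$-th token. Any other window keeps the cuts around its volatile tokens and,
as in fractional cascading~\cite{CG86}, every second cut of its parent. Each of its
segments is thus a union of at most two segments of the parent.

Let $\tau_r$ be the total number of segments at level $r$. An event makes its token
volatile for $O(1)$ windows per level. So $\tau_R=O(d_0)$ and
$\tau_r\le\tau_{2r}+O(d_0+R/r)$, which gives
\begin{equation}\label{eq:segments}
\tau_r=\tO(d_0+R/r).
\end{equation}

A \emph{type} of a window consists of two of its segments $\alpha,\beta$ and an offset
$o\in[-p\dd p]$. Its \emph{box at round $t$} is segment $\alpha$ of $X_t$ times segment
$\beta$ of $Y_{t+o}$. All boxes of a type have the same size and the same diagonals. The
types at level $r$ have total size $O(pd\tau_r)=O(k\tau_r)$.

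A type is \emph{stable} if neither segment is a volatile token. Its boxes at all rounds
within distance $4r$ of the window then have the same content. A table for a stable type
has \emph{reach} $g$ if it is $(W+1)$-bounded and fits the boxes at all rounds within
distance $g$ of the window. For the other types, Lemma~\ref{lem:thin} provides exact
tables whenever we need them.

Let $r_0=\Theta(W^{2/3})$ be the least power of two that is at least
$\max\{W^{2/3},2p+2\}$.

\begin{lemma}\label{lem:level}
Let $r\ge r_0$. Suppose that we have tables of reach $4r$ for all stable types at level
$r$, with total core size $\Delta$. In $\hO(\Delta+pk\tau_r)$ time, we can replace them by
tables of reach $2r$ with total core size $\hO(k^2+W^{2/3}k\tau_r)$.
\end{lemma}

\begin{proof}
We build a sequence of rounded matrices, show that all relevant shifts of $\cO$ are nearly
shortest paths through it, and apply Lemma~\ref{lem:refine} recursively.

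\subparagraph*{Coarse tables.}
For a stable type, let $T$ be its given table. For any other type, and for a flat box
along one segment, let $T$ be the exact table with the volatile tokens blank. Apply
Lemma~\ref{lem:round}, add a suitable multiple of $W$ to all entries, and lower the first
and last diagonal entries to zero. Lowering these two entries preserves the Monge
property. For some $\gamma=\tO(W)$, we get a \emph{coarse table} whose other entries lie
between $T+2W$ and $T+\gamma-2W$.

At every round within distance $4r$ of the window, the coarse table dominates $\dist$,
and it exceeds the cost of the piece of $\cO$ by at most $\gamma$. For boxes with volatile
tokens, this follows from Lemma~\ref{lem:thin}. Coarse tables are $O(\gamma)$-bounded, and
their entries are multiples of $W$.

\subparagraph*{Layers.}
Consider a window with $\tau$ segments. Cut the vertical strip of its rounds into boxes
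$(i,j)$, using its segments periodically in both strings. Here $0\le i<r\tau$, and
$j\in\mathbb Z$ is counted from the first round of the window. We only use the boxes that
meet the band. They satisfy $|i-j|<(p+1)\tau$ and belong to types.

\emph{Layer} $\ell$ consists of the boxes with $i+j=\ell$, together with flat boxes, one
per segment, on the left side of the strip below them and on the right side above them.
Consecutive boxes of a layer share a corner, and the outputs of layer $\ell$ are the inputs
of layer $\ell+1$. The \emph{matrix} of the layer is the $\oplus$-sum of the coarse tables
of its boxes that meet the band, restricted to the diagonals of the band.

We use the layers with $-(p+1)\tau\le\ell<(2r+p+1)\tau$. Within the band, they lead from
the left side of the strip to its right side. Those with
$(p+1)\tau\le\ell<(2r-p-1)\tau$ form the \emph{middle} of the window. There, the boxes
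$(i,j)$ cover all diagonals of the band, so the matrices repeat with period $2\tau$. The
middle has $r-p-1\ge r/2$ \emph{periods}. Each period contains one box of every type that
meets the band.

Concatenating the layers of all windows gives matrices $M_1,\dots,M_N$ with
$N=O(r\tau_r)$. Any product of consecutive ones has $O(k)$ rows, is $O(\gamma)$-bounded,
and has entries divisible by $W$. Its mass is thus at most some $\mu_0=O(k\gamma)$, and its
core has size $\tO(k)$. Each window is described by $O(p\tau)$ explicit layers and the
number of periods. Using balanced product trees and repeated squaring, we spend
$\tO(pk\tau_r)$ time on preprocessing and can then compute any such product in $\tO(k)$
time.

\subparagraph*{Shifted alignments.}
For $|s|\le3r$, let $\cO_s$ be $\cO$ translated by $(-sd,-sd)$. It traverses the zone
within the band. In each strip, its pieces lie in boxes with increasing $i+j$. Thus it
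defines a sequence of diagonals $v_0,\dots,v_N$, its \emph{walk}. In each layer, the walk
either follows a piece, or waits at a shared corner or on a side of the strip. For all
$0\le a<b\le N$,
\begin{equation}\label{eq:tight}
\sum_{\ell=a+1}^{b}M_\ell(v_{\ell-1},v_\ell)\le
(M_{a+1}\otimes\dots\otimes M_b)(v_a,v_b)+\gamma(b-a).
\end{equation}
To see this, translate all boxes by $(sd,sd)$. The left-hand side is at most $\gamma(b-a)$
plus the cost of the corresponding subpath of $\cO$. That cost is the distance between the
endpoints of the subpath. The product dominates this distance, because every coarse table
dominates $\dist$ on its translated box.

\subparagraph*{Choosing the periods.}
Let $\lambda=2^{\lceil\sqrt{\log n}\rceil}+2$. Arrange the layers as the leaves of an
ordered tree with degree at most $\lambda$ and height $O(\sqrt{\log n})$, as follows. The
top part is a balanced tree over the windows. A window has three children: its middle, and
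the layers before and after it. A middle is the root of a balanced tree over its periods,
and every other part is the root of a balanced tree over its layers. Let $|\nu|$ be the
number of layers below a node $\nu$, and let $M_\nu$ be the product of their matrices.

We define a family $\cL_\nu$ of minorants of $M_\nu$. At the root, it consists of $M_\nu$
itself. For each $L\in\cL_\nu$, apply Lemma~\ref{lem:refine} to the matrices of the children
with $\sigma=\gamma|\nu|$, and give each child its four minorants. Every family has $\hO(1)$
members. By~\eqref{eq:tight} and induction, for every $|s|\le3r$ and every node $\nu$, some
member of $\cL_\nu$ touches the pair of diagonals at which the walk of $\cO_s$ enters and
leaves $\nu$. Put
\[
\Psi(\nu)=\sum_{L\in\cL_\nu}\bigl(\cross(L)+\lambda\gamma\mu_0|\nu|\bigr).
\]
By Lemma~\ref{lem:refine}(b), the values $\Psi$ of the children of $\nu$ sum to
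$O(\Psi(\nu))$. At the root, we have
$\Psi\le\mu_0^2+\lambda\gamma\mu_0N=\hO(W^2(k^2+rk\tau_r))$.

We do not explore the whole tree. First, we compute the families down to the middles. From
each middle, we descend to a single period, always moving to the child with the least $\Psi$
per period. This ratio grows by at most a constant factor per step. Finally, we compute the
families of all layers in the chosen periods. We visit $\hO(\tau_r)$ nodes and spend $\hO(k)$
time on each; computing $\cross(L)$ is weighted inversion counting. Since each middle has at
least $r/2$ periods, the minorants of all chosen layers have
\begin{equation}\label{eq:total}
\hO\bigl(W^2(k^2/r+k\tau_r)\bigr)
\end{equation}
crossings in total.

\subparagraph*{Trimming.}
Consider a stable type with table $T$ that meets the band. Let $I$ be the set of its diagonals
in the band, and let $\ell$ be the layer of its box in the chosen period. For every
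$L\in\cL_\ell$, we have $L[I,I]-\gamma\le T[I,I]$. Apply Lemma~\ref{lem:refine} to this lower
bound and the single factor $T[I,I]$, with $\sigma=\gamma$. If $L$ touches an entry in
$I\times I$, then $T\le L$ there, so one of the four new minorants touches it too. Apply
Lemma~\ref{lem:trim} to $T$ and all the new minorants. For a type that misses the band, apply
it with the empty family.

The new table $T'$ is $(W+1)$-bounded, has the same corner entries, and dominates $T$. Let the
chosen box be at round $t^*$, and let $t$ be within distance $2r$ of the window. Then
$s=t-t^*$ satisfies $|s|\le3r$. The piece of $\cO$ in the box at round $t$ is the translated
piece of $\cO_s$ in the chosen box. If it is nonempty, its entry is touched, so $T'=T$ there.
For a type that misses the band, all these pieces are empty. Hence $T'$ has reach $2r$.

Different boxes of a layer use disjoint sets of points of each $L$. For a type of size $m$, the
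last application of Lemma~\ref{lem:refine} adds $O(\gamma\mu(T))=\tO(mW^2)$ crossings per
minorant. So \eqref{eq:total} also bounds the total number of crossings of the new minorants.
The sizes of the types sum to $O(k\tau_r)$. By Lemma~\ref{lem:trim} and H\"older's inequality,
the new cores have total size
\[
\hO\Bigl(k\tau_r+(k\tau_r)^{2/3}\bigl(W^2(k^2/r+k\tau_r)\bigr)^{1/3}\Bigr)
=\hO\bigl(W^{2/3}(k^2/r+k\tau_r)\bigr).
\]
This is the claimed bound, as $r\ge W^{2/3}$. Rounding and trimming take $\hO(\Delta+k\tau_r)$
time.
\end{proof}

\begin{lemma}\label{lem:long}
The rounds of a long phase of total length $n'$, except for some of total length $O(k)$, can be
crossed in $\hO(n'q+k^2W^{2/3}/q)$ time.
\end{lemma}
\begin{proof}
The rounds outside the zones have total length $O(pd)=O(k)$. Consider a zone with $R$ rounds.
At level $R$, each type has size at most $2q$, and the sizes sum to $O(kd_0)$. Hence we can
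compute exact tables for all its stable types in $\tO(qkd_0)=\tO(k^2)$ time. They have
reach~$4R$.

Starting from $r=R$, we repeat the following while $r>r_0$. We apply Lemma~\ref{lem:level} to
obtain tables of reach $2r$. A stable type at level $r/2$ is a grid of at most four types of the
parent window. For the stable ones, we have tables. For the others, we use Lemma~\ref{lem:thin};
their content is the same at all rounds within distance $2r$ of the child window.
Lemma~\ref{lem:merge} then gives a table of reach $2r=4\cdot(r/2)$, as the next iteration
requires. Each table is used by at most two children, so merging increases the total core size
by only a constant factor and an additive $O(k\tau_r)$. By~\eqref{eq:segments}, all levels
together take $\hO(k^2+W^{2/3}kd_0+kR)$ time.

Let $r=\min\{R,r_0\}$ be the last level. We cross each round using the boxes of all types of its
window. This takes $\tO(rk\tau_r)=\tO(W^{2/3}kd_0+kR)$ time in total.

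Each round has length at least $d_0$, so $kR\le n'q$. Moreover, $k^2\le k^2W^{2/3}/q$. Summing
over the $O(\log n)$ zones proves the lemma.
\end{proof}

\subsection{The General Case}

\begin{lemma}\label{lem:small}
Given $k\ge\max\{1,\sed(X),\ed^w(X,Y)\}$, an optimal alignment of $X$ onto $Y$ can be computed in
$\hO(|X|+k\sqrt{|X|W}+k^2W^{2/3})$ time.
\end{lemma}
\begin{proof}
Make the assumptions of Section~\ref{sec:decomp}, and cross the $O(q)$ phases from left to right
using Lemmas~\ref{lem:short} and~\ref{lem:long}. The remaining rounds have total length $O(kq)$,
and dynamic programming crosses them in $O(k^2q)$ time. In the last column, we relax the vertical
edges and obtain $\ed^w(X,Y)$. The total time is
\[
\hO\bigl(|X|q+k^2W/q+k^2W^{2/3}\bigr).
\]
The choice $q=\max\{1,\lfloor\min\{W^{1/3},k\sqrt{W/|X|}\}\rfloor\}$ gives the claimed bound.

Each step of the sweep advances by $O(k)$ columns. For each value it produces, we record the
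vertex of the previous vector from which that value was derived. Following these records from
$(|X|,|Y|)$ gives a sequence of vertices whose consecutive distances sum to at most
$\ed^w(X,Y)$. They therefore lie on a shortest path, which is monotone, and the differences of
their values are the exact distances. A part of cost zero consists of matches. A part of cost
$c>0$ is recovered by banded dynamic programming in $O(kc)$ time. This adds $O(k^2)$ time in
total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Answer the calls of Fact~\ref{fct:reduce} with Lemma~\ref{lem:small}. In each group, the lengths
sum to at most $n$ and the thresholds sum to $O(k)$. The total time is thus
$\hO(n+k\sqrt{nW}+k^2W^{2/3})$. Interleave this algorithm with the $O(n+Wk^2\log^2n)$-time
algorithm of~\cite{GK25}, and stop when either finishes. If $n\ge Wk^2\log^2n$, the latter takes
$O(n)$ time. Otherwise, $n\le k\sqrt{nW}\log n$, so the term $\hO(n)$ is absorbed by
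$\hO(k\sqrt{nW})$.
\end{proof}

\begin{thebibliography}{DGHKS23}
\small
\bibitem[ACNS82]{ACNS82} M.~Ajtai, V.~Chv\'atal, M.~Newborn, and E.~Szemer\'edi.
Crossing-free subgraphs. \emph{Annals of Discrete Mathematics} 12, 1982.

\bibitem[AKM$^+$87]{SMAWK87} A.~Aggarwal, M.~Klawe, S.~Moran, P.~Shor, and R.~Wilber.
Geometric applications of a matrix-searching algorithm. \emph{Algorithmica} 2, 1987.

\bibitem[AV26]{AV26} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and
truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem[BGK25]{BGK25} I.~Boneh, E.~Gorbachev, and T.~Kociumaka. Bounded weighted edit
distance: Dynamic algorithms and matching lower bounds. arXiv:2507.02548, 2025.

\bibitem[BI18]{BI18} A.~Backurs and P.~Indyk. Edit distance cannot be computed in strongly
subquadratic time (unless SETH is false). \emph{SIAM J.\ Comput.} 47(3), 2018.

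\bibitem[CG86]{CG86} B.~Chazelle and L.~Guibas. Fractional cascading: I. A data structuring
technique. \emph{Algorithmica} 1, 1986.

\bibitem[CKM20]{CKM20} P.~Charalampopoulos, T.~Kociumaka, and S.~Mozes. Dynamic string
alignment. CPM 2020.

\bibitem[CKW23]{CKW23} A.~Cassis, T.~Kociumaka, and P.~Wellnitz. Optimal algorithms for
bounded weighted edit distance. FOCS 2023. arXiv:2305.06659.

\bibitem[DG77]{DG77} P.~Diaconis and R.~Graham. Spearman's footrule as a measure of disarray.
\emph{J.\ Royal Statistical Society B} 39(2), 1977.

\bibitem[DGHKS23]{DGHKS23} D.~Das, J.~Gilbert, M.~Hajiaghayi, T.~Kociumaka, and B.~Saha.
Weighted edit distance computation: Strings, trees, and Dyck. STOC 2023.

\bibitem[Epp94]{Epp94} D.~Eppstein. Offline algorithms for dynamic minimum spanning tree
problems. \emph{J.\ Algorithms} 17(2), 1994.

\bibitem[GGK24]{GGK24} P.~Gawrychowski, E.~Gorbachev, and T.~Kociumaka. Core-sparse Monge
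matrix multiplication: Improved algorithm and applications. arXiv:2408.04613, 2024.

\bibitem[GK25]{GK25} E.~Gorbachev and T.~Kociumaka. Bounded edit distance: Optimal static and
dynamic algorithms for small integer weights. STOC 2025. Full version: arXiv:2404.06401.

\bibitem[Gor26]{Gor26} E.~Gorbachev. Edit distance approximation: Subquadratic factor three
and Monge approximation schemes. arXiv:2610.01311, 2026.

\bibitem[Kle05]{Kle05} P.~Klein. Multiple-source shortest paths in planar graphs. SODA 2005.

\bibitem[Lei83]{Lei83} F.~T.~Leighton. \emph{Complexity Issues in VLSI}. MIT Press, 1983.

\bibitem[LV88]{LV88} G.~Landau and U.~Vishkin. Fast string matching with $k$ differences.
\emph{J.\ Comput.\ Syst.\ Sci.} 37(1), 1988.

\bibitem[Rus12]{Rus12} L.~Russo. Monge properties of sequence alignment.
\emph{Theor.\ Comput.\ Sci.} 423, 2012.

\bibitem[Tis08]{Tis08} A.~Tiskin. Semi-local string comparison: Algorithmic techniques and
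applications. \emph{Mathematics in Computer Science} 1(4), 2008.

\bibitem[Ukk85]{Ukk85} E.~Ukkonen. Algorithms for approximate string matching.
\emph{Information and Control} 64, 1985.

\bibitem[Wan26]{Wan26} J.~Wang. Bounded weighted edit distance with metric costs.
arXiv:2611.13984, 2026.

\bibitem[WF74]{WF74} R.~Wagner and M.~Fischer. The string-to-string correction problem.
\emph{J.\ ACM} 21(1), 1974.
\end{thebibliography}

\end{document}
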